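\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SI}{\Sigma_{\mathcal I}}
\newcommand{\SO}{\Sigma_{\mathcal O}}
\newcommand{\SB}{\Sigma_{\mathcal B}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Img}{\mathrm{Img}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\raut}{\rho_{\mathrm{aut}}}
\newcommand{\rarb}{\rho_{\mathrm{arb}}}
\newcommand{\rstr}{\rho_{\mathrm{str}}}
\newcommand{\run}[1]{\xrightarrow{#1}}

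\title{Partial Decomposition of Automatic Relations\\ Is Decidable up to One Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential decomposition splits an input/output relation into two sub-tasks that communicate over a prescribed alphabet. Fried, Legay, Ouaknine and Vardi conjectured that the existence of a decomposition is undecidable for automatic relations. We prove that partial decomposition, in which every input must receive some correct output, is decidable as soon as there is any slack in the bandwidth. Every automatic relation has a \emph{rate}, the limiting number of bits per letter that finite-state sub-tasks must exchange. Our main result computes this rate to within $\varepsilon$ in space polynomial in the automaton and in $1/\varepsilon$. As a consequence, one algorithm decides every instance in which the logarithm of the alphabet size differs from the rate, and the least sufficient alphabet size is computable up to one letter. For each fixed $k\ge2$, telling the instances solvable with $k$ letters from those unsolvable with $k+1$ letters is PSPACE-complete. The same method computes the optimal rate for reactive systems with bounded delay, and for sub-tasks that need not be finite-state.
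\end{abstract}

\section{Introduction}

Splitting a task into parts that can be built separately is one of the basic tools of system design, and a split is often judged by how little the parts need to tell each other. Fried, Legay, Ouaknine and Vardi~\cite{FLOV} turned this idea into a decision problem. A task is a relation $R$ between inputs and outputs. A first sub-task $R_1$ turns the input into a message from a prescribed intermediate domain, and a second sub-task $R_2$ turns the message into an output. In the \emph{total} decomposition problem (TDP) the composition has to equal $R$. In the \emph{partial} decomposition problem (PDP) it has to implement $R$, as in synthesis: every legal input gets an output, and every output produced is correct.

For finite domains both problems are classified in~\cite{FLOV}. The difficult setting is the \emph{automatic} one. There inputs, messages and outputs are words of equal length, all three relations are described by finite automata, and the messages use an alphabet of $k$ letters. Nothing in the problem bounds the size of the automata being sought. Fried et al.\ conjecture that it is undecidable, and they connect a simple variant to the Positivity Problem for linear recurrences. They obtain algorithms by asking a human to supply one of the sub-tasks, or by restricting the sub-tasks to transducers without lookahead. This leaves open the designer's question: given only the specification, can an algorithm find out how much bandwidth it needs?

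For partial decomposition we answer this question positively. We associate with $R$ a real number $\raut(R)$, the infimum of the number of bits per letter with which finite-state sub-tasks can implement $R$. This is an infimum over automata of all sizes. Nevertheless, it can be approximated in polynomial space, and a block code of explicitly bounded length comes within the desired error (Theorem~\ref{thm:rate}). Three consequences for the original problem follow.
\begin{itemize}
\item One algorithm decides all instances of PDP with $\log k\neq\raut(R)$, and constructs a decomposition when there is one (Theorem~\ref{thm:off}). For each specification this leaves out at most one value of $k$.
\item The least number of letters that admits a decomposition can always be computed with an error of at most one (Corollary~\ref{cor:one}).
\item For fixed $k\ge2$, distinguishing the instances solvable with $k$ letters from those unsolvable with $k+1$ letters is PSPACE-complete (Theorem~\ref{thm:gap}).
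\end{itemize}
We also treat two other kinds of sub-tasks. The first are transducers on infinite streams, which must meet an $\omega$-regular specification and may answer with a bounded delay. The second are arbitrary relations, the setting in which Positivity arises in~\cite{FLOV}. Table~\ref{tab:results} lists the results. We do not decide the instances in which $\log k$ equals the rate, and we do not treat TDP in general.

\begin{table}[ht]
\centering
\caption{Partial decomposition of a finite-state specification over $k$ letters.}\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
Sub-tasks & Approximating the rate & PDP when $\log k\ne$ rate\\
\midrule
Automatic & PSPACE-complete & decidable\\
Strategic, with delay & EXPTIME-complete & decidable\\
Arbitrary & computable & decidable\\
\bottomrule
\end{tabular}
\end{table}

The proof has two parts. The first replaces the counting of messages by a weighted automaton on the states of the specification. Its weights measure how many bits are needed to carry a block of input from one state to another. The second part is a pumping argument. A finite-state decomposition cannot save bits in one long stretch of the input and spend them in another. We use this to turn a decomposition with any number of states into a block code whose length depends only on the specification and the error.

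\section{Related work}

Questions that ask for a set or relation with given properties in an automatic structure are often undecidable. Examples include Hamiltonian paths~\cite{KL}, colorings with a fixed number of regular color classes~\cite{BFM}, and regular homomorphisms to a finite target without finite duality~\cite{CM}. PDP has the same logical shape. We know of no earlier algorithm that approximates its optimum. A different notion of decomposition, which writes an automaton as an intersection of smaller ones~\cite{KM}, was recently shown to be EXPSPACE-complete~\cite{DOSSW}. It limits the number of states rather than the communication.

In information-theoretic terms, PDP is worst-case source coding under a finite-state fidelity constraint. For a one-state specification the rate is the logarithm of a fractional covering number~\cite{MP,Lov}. Finite-state coding below capacity is classical in symbolic dynamics~\cite{ACH}. Guillon and Jeandel~\cite{GJ} measure total decompositions of subshifts by the entropy of the intermediate system, and our rates are partial analogues of their measure. Finite memory does not by itself make such quantities computable: the capacity of a finite-state channel cannot be approximated~\cite{EP}.

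The closest technical precedent is the work of Colcombet and Daviaud~\cite{CD}. Comparing distance automata is undecidable~\cite{Krob}, and they show that it becomes decidable when an error is allowed. We use their theorem only in Section~\ref{sec:arb}. Our main result needs a bound on the weight of every window of a run, a condition of the kind studied for games in~\cite{CDRR}. Our pumping argument is in the tradition of Simon's factorization forests~\cite{Simon}. Its size bound comes from a theorem of Jecker~\cite{Jecker}, and a similar route to polynomial space appears in~\cite{GMT}. The covering test of Section~\ref{sec:test} combines the greedy method~\cite{Lov} with the round-by-round approach of parallel covering algorithms~\cite{LN,BRS}. The game of Section~\ref{sec:str} adds a bandwidth constraint to the block games used for synthesis with delay~\cite{HKT,KZ}.

\section{Preliminaries}

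\subsection{Relations and languages}

Logarithms are in base $2$. All relations between words are length-preserving. We write $\Dom(R)$ and $\Img(R)$ for the domain and image of $R$, and compose relations from left to right. For a language $D$, let $D_m$ be the set of its words of length $m$. Its \emph{entropy} is
\[
h(D)=\limsup_{m\to\infty}\tfrac1m\log\max(1,|D_m|).
\]
Let $\Fact(D)$ be the set of factors of words of $D$. A language $F$ is \emph{factorial} if $F=\Fact(F)$.

\begin{clm}\label{clm:fact}
If $D$ is regular then $h(\Fact(D))=h(D)$.
\end{clm}
\begin{proof}
Let $D$ have an automaton with $s$ states. Every factor occurs in a word of $D$ with at most $s$ letters on each side of it. Hence $|D_m|\le|\Fact(D)_m|\le(s+1)\sum_{i=0}^{2s}|D_{m+i}|$.
\end{proof}

\subsection{Automata}

A relation $R\subseteq\SI^*\times\SO^*$ is \emph{automatic} if it is recognized by a finite automaton $\A$ over $\SI\times\SO$. Throughout, $Q$ is the state set of $\A$, $q_0$ is its initial state, and
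\[
\sigma=\lceil\log\max(2,|\SI|,|\SO|)\rceil .
\]
The size $|\A|$ counts states, letters and transitions. Our upper bounds on finite words allow $\A$ to be nondeterministic, and our lower bound uses deterministic automata.

We write $p\run{x/y}q$ if $\A$ has a run from $p$ to $q$ with input $x$ and output $y$. Let
\[
\mu(x)=\{(p,q)\mid p\run{x/y}q\text{ for some }y\}.
\]
Then $\mu(xx')=\mu(x)\mu(x')$, where the product is composition. A relation on $Q$ is \emph{accepting} if it links $q_0$ to an accepting state. Thus $x\in\Dom(R)$ if and only if $\mu(x)$ is accepting.

A \emph{distance automaton} is a nondeterministic automaton with nonnegative integer weights on its transitions. It maps a word to the least total weight of an accepting run, or to $\infty$ if there is none.

\begin{thm}[Colcombet and Daviaud~\cite{CD}]\label{thm:CD}
There is an algorithm that takes distance automata computing $f$ and $g$ and a rational $0<\eta<1$, and always answers yes or no. It answers yes if $f(w)\le(1-\eta)g(w)$ for all $w$. It answers no if $f(w)>g(w)$ for some $w$.
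\end{thm}

\subsection{Monoids}

Let $M$ be a finite monoid. Write $a\le_\J b$ if $a\in MbM$. Write $a\sim_\J b$ if also $b\le_\J a$, and $a<_\J b$ if $a\le_\J b$ but not conversely. We use two standard facts~\cite{Pin}. Every element has an idempotent power. Moreover,
\begin{equation}\label{eq:stab}
ab\sim_\J a\ \Longrightarrow\ a\in abM,\qquad\qquad ba\sim_\J a\ \Longrightarrow\ a\in Mba .
\end{equation}

\begin{thm}[Jecker~\cite{Jecker}]\label{thm:jecker}
If $e_1,\dots,e_s$ are distinct binary relations on $Q$ and $e_ie_j=e_{\max(i,j)}$ for all $i,j$, then $s\le(|Q|^2+|Q|+2)/2$.
\end{thm}

\begin{clm}\label{clm:chain}
In a monoid $M$ of binary relations on $Q$, every chain $e_1>_\J e_2>_\J\cdots$ of idempotents has at most $2|Q|^2$ elements.
\end{clm}
\begin{proof}
Let $e$ and $f=aeb$ be idempotents, and put $f'=ebfae$. Then $f'$ is idempotent and $ef'=f'e=f'$. Also $af'b=f$, so $f'\sim_\J f$. Making this replacement down the chain, we may assume that $e_ie_j=e_{\max(i,j)}$. Now apply Theorem~\ref{thm:jecker}.
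\end{proof}

\section{Problem definition}

\begin{defi}[PD condition~\cite{FLOV}]
Relations $R_1\subseteq\SI^*\times\SB^*$ and $R_2\subseteq\SB^*\times\SO^*$ meet the \emph{PD condition} for $R$ if $\Img(R_1)\subseteq\Dom(R_2)$, $\Dom(R_1\circ R_2)=\Dom(R)$ and $R_1\circ R_2\subseteq R$.
\end{defi}

\begin{prob}[PDP for automatic relations~\cite{FLOV}]
Given $\A$ and an alphabet $\SB$ of size $k\ge1$, decide whether some automatic $R_1,R_2$ meet the PD condition for $R$. If so, we call $R$ \emph{solvable with $k$ letters}.
\end{prob}

It is convenient to look only at the outputs that a decomposition uses. A language $D\subseteq\SO^*$ \emph{serves} an input $x$ if $(x,y)\in R$ for some $y\in D$. It serves $R$ if it serves all of $\Dom(R)$. Let $\tau_m$ be the least size of a set that serves all inputs of length $m$ in $\Dom(R)$.

\begin{defi}[Rates]
The rates of $R$ for automatic and for arbitrary sub-tasks are
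\[
\raut(R)=\inf\{h(D)\mid D\text{ is regular and serves }R\},\qquad
\rarb(R)=\limsup_{m\to\infty}\tfrac1m\log\max(1,\tau_m).
\]
\end{defi}

\begin{clm}\label{clm:serve}
\leavevmode
\begin{enumerate}
\item Suppose that $D$ serves $R$ and that $E\colon D\to\SB^*$ is a length-preserving injection. Then $(R\circ E,\,E^{-1})$ meets the PD condition, and both relations are automatic if $E$ is.
\item Some pair of relations, not necessarily automatic, meets the PD condition if and only if $\tau_m\le k^m$ for all $m$.
\item If $R$ is solvable with $k$ letters then $\raut(R)\le\log k$.
\end{enumerate}
\end{clm}
\begin{proof}
For (1), the composition is the restriction of $R$ to outputs in $D$, and automatic relations are closed under inverse and composition. This also gives the ``if'' part of (2).

Now let $(R_1,R_2)$ meet the PD condition. For each message in $\Dom(R_2)$ take its lexicographically least $R_2$-image, and let $D$ consist of these words. Then $D$ serves $R$ and $|D_m|\le k^m$. If $R_2$ is automatic then $D$ is regular. This proves the rest of (2), and (3).
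\end{proof}

The two rates can differ, so the growth of $\tau_m$ does not determine $\raut$.

\begin{exa}
Let the input be a word of bits, each colored red or blue. The output is a word of bits that agrees with the input on all red positions or on all blue positions. A random output serves a given input of length $m$ with probability at least $2^{-m/2}$, so $\tau_m=O(m2^{m/2})$. Among the inputs with a fixed balanced coloring, one output serves a fraction of at most $2\cdot2^{-m/2}$. Hence $\rarb=1/2$.

Now take any binary word $u$, and consider a red copy of $u$ followed by a blue copy. Every correct output contains $u$. So every serving language has all binary words as factors, and Claim~\ref{clm:fact} gives $\raut=1$.
\end{exa}

\section{From messages to weights}\label{sec:tools}

We cut the input into blocks. A run of $\A$ may cross a block along any of several pairs of states, and the best pair can depend on the entire input. We therefore need to describe the difficulty of a block for all pairs at once. This section constructs such a description, and then shows how to pump it.

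\subsection{A covering test}\label{sec:test}

A \emph{covering system of length $n$} consists of a set $V\subseteq\SI^n$, at most $|Q|^2$ indices $i$ with integer budgets $c(i)\ge0$, and a subset $V_{i,y}\subseteq V$ for each index $i$ and each $y\in\SO^n$. The system is \emph{easy} if there are sets $Y_i\subseteq\SO^n$ with
\[
|Y_i|<2^{c(i)}\qquad\text{and}\qquad V=\bigcup_i\bigcup_{y\in Y_i}V_{i,y}.
\]
A nonempty set $S\subseteq V$ is \emph{$K$-spread} if $|S\cap V_{i,y}|\le K2^{-c(i)}|S|$ for all $i$ and $y$. Put
\[
\lambda_n=2+\sigma n+2\lceil\log|Q|\rceil,\qquad \Lambda_n=6\lambda_n^3 .
\]

\begin{lem}\label{lem:test}
There is a deterministic test that accepts every covering system that is not easy, and accepts only systems that have a $\Lambda_n$-spread set. If the budgets are polynomially bounded and membership in $V$ and in $V_{i,y}$ is decidable in polynomial space, then the test uses space polynomial in $n$ and $|\A|$.
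\end{lem}
\begin{proof}
Write $\lambda=\lambda_n$.

\textbf{A system that is not easy has a $\lambda$-spread set.}
Start with $S=V$ and all $Y_i$ empty. While $S$ is nonempty and not $\lambda$-spread, take a violating pair $(i,y)$, add $y$ to $Y_i$, and remove $V_{i,y}$ from $S$. A step with index $i$ is possible only if $\lambda<2^{c(i)}$, and it multiplies $|S|$ by at most $\exp(-\lambda2^{-c(i)})$. So for every index that is used,
\[
|Y_i|\le1+2^{c(i)}\frac{\ln|V|}{\lambda}<2^{c(i)}\frac{1+\ln|V|}{\lambda}\le2^{c(i)}.
\]
Since the system is not easy, $S$ never becomes empty. The process ends with a $\lambda$-spread set $S^*$.

\textbf{The test.}
The process above may take exponentially many steps, so the test deletes in parallel. It starts with $S=V$ and works in phases. At the start of a phase it rejects if $S$ is empty, and otherwise records $s=|S|$. Call $(i,y)$ \emph{heavy} if $|S\cap V_{i,y}|>3\lambda^32^{-c(i)}s$ for the current $S$. The \emph{degree} of $v\in S$ is the number of heavy pairs with $v\in V_{i,y}$. While a heavy pair exists, the test performs a \emph{round}: it computes the maximum degree $\kappa$ and deletes all elements of degree greater than $\kappa/2$. When no heavy pair is left, it accepts if $|S|\ge s/2$, and otherwise starts a new phase.

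On acceptance $S$ is $\Lambda_n$-spread. Within a phase degrees do not increase, so each round at least halves $\kappa$. As $\kappa\le|Q|^22^{\sigma n}$, a phase has at most $\lambda$ rounds. A phase that does not accept at least halves $|S|$, so at most $\lambda$ phases start with a nonempty set.

Suppose that the system is not easy. The number of elements of $S^*$ deleted in one round is at most
\[
\frac2\kappa\sum_{(i,y)\text{ heavy}}|S^*\cap V_{i,y}|
\le\frac{2\lambda|S^*|}{\kappa}\sum_{(i,y)\text{ heavy}}2^{-c(i)}
\le\frac{2\lambda|S^*|}{\kappa}\sum_{(i,y)\text{ heavy}}\frac{|S\cap V_{i,y}|}{3\lambda^3s}
\le\frac{2|S^*|}{3\lambda^2}.
\]
The last step holds because the degrees sum to at most $\kappa s$. There are at most $\lambda^2$ rounds, so some element of $S^*$ survives and the test accepts.

Finally, the test does not store $S$. It stores $s$ and $\kappa$ for each round. Membership in $S$ after a round is recomputed by counting loops that call membership before that round. The recursion has depth at most $\lambda^2$ and uses polynomial space at each level.
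\end{proof}

\subsection{The weighted automaton}\label{sec:weights}

Fix an error $\delta$ such that $1/\delta$ is a positive integer. Choose the least $n\ge1$ for which, with $W=\sigma n$,
\begin{equation}\label{eq:n}
2|Q|^2(W+2)^{|Q|^2+1}\le2^{\delta n}\qquad\text{and}\qquad|Q|\Lambda_n\le2^{\delta n}.
\end{equation}
The number $n$ is polynomial in $|\A|$ and $1/\delta$. A \emph{block} is a word of $\SI^n$.

A \emph{cost matrix} is a map $c\colon Q\times Q\to\{0,\dots,W\}\cup\{\infty\}$. Let $\mu(c)$ be the set of pairs on which $c$ is finite. The matrix defines a covering system. Its set $V$ consists of the blocks $v$ with $\mu(v)=\mu(c)$. Its indices are the pairs $(p,q)\in\mu(c)$, with budgets $c(p,q)$, and
\[
V_{(p,q),y}=\{v\in V\mid p\run{v/y}q\}.
\]
Let $\HH$ be the set of cost matrices whose system is accepted by the test. Membership in $\HH$ is decidable in polynomial space.

We use $\HH$ as an alphabet. For $w=c_1\cdots c_j\in\HH^*$ put $\mu(w)=\mu(c_1)\cdots\mu(c_j)$. A \emph{path over $w$} is a sequence of states $\pi=p_0\cdots p_j$ whose \emph{weight} $\wt(\pi)=\sum_ic_i(p_{i-1},p_i)$ is finite. Let $\cost_w(p,q)$ be the least weight of a path over $w$ from $p$ to $q$, or $\infty$ if there is none. A run of $\A$ on $j$ blocks \emph{follows} $\pi$ if $\pi$ lists its states at the block boundaries.

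The next lemma says that weights give both upper and lower bounds on the number of outputs needed.

\begin{lem}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item For all integers $j,t\ge0$ there is a set $C(j,t)\subseteq\SO^{nj}$ of size at most $2^{t+\delta nj}$, such that the following holds. Every $x\in\SI^{nj}$ has a word $\hat x\in\HH^j$ with $\mu(\hat x)=\mu(x)$, and whenever $\cost_{\hat x}(p,q)\le t$ we have $p\run{x/y}q$ for some $y\in C(j,t)$.
\item Every $w\in\HH^j$ has a nonempty set $X(w)\subseteq\SI^{nj}$ of inputs $x$ with $\mu(x)=\mu(w)$, such that the following holds. Fix a state $p$, an output $y$ and a real number $t$. Then the fraction of $x\in X(w)$ on which some run from $p$ with output $y$ follows a path over $w$ of weight at least $t$ is at most $2^{\delta nj-t}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each cost matrix $c$ whose system is easy, fix witnessing sets $Y^c_{p,q}$. For $0\le a\le W$, let $B_a$ be the union of all the sets $Y^c_{p,q}$ with $c(p,q)=a$. Let $B_{W+1}=\SO^n$. Then $B_0$ is empty, and $|B_a|\le|Q|^2(W+2)^{|Q|^2}2^a$ for every $a$.

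For a block $v$ define a cost matrix $\hat v$ with $\mu(\hat v)=\mu(v)$ as follows. For $(p,q)\in\mu(v)$, let $\hat v(p,q)+1$ be the least $a$ such that $p\run{v/y}q$ for some $y\in B_a$. The system of $\hat v$ is not easy. If it were, then $v$ would be covered, for some $(p,q)$, by an output in $Y^{\hat v}_{p,q}\subseteq B_{\hat v(p,q)}$, contrary to minimality. Hence $\hat v\in\HH$.

Define $\hat x$ block by block. Let $C(j,t)$ be the union of the products $B_{a_1+1}\cdots B_{a_j+1}$ over all $a_1,\dots,a_j\in\{0,\dots,W\}$ with sum at most $t$. A path over $\hat x$ of weight at most $t$ yields a run on $x$ with output in this set. There are at most $(W+1)^j$ products, so the size bound follows from~\eqref{eq:n}.

(2) For $c\in\HH$ fix a $\Lambda_n$-spread set $S_c$, and let $X(c_1\cdots c_j)=S_{c_1}\cdots S_{c_j}$. Fix $y$ and a path $\pi$. The inputs in $X(w)$ that have a run with output $y$ following $\pi$ form a product set, of relative size at most $\Lambda_n^j2^{-\wt(\pi)}$. At most $|Q|^j$ paths start in $p$, and~\eqref{eq:n} applies again.
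\end{proof}

This already estimates $\tau_m$. For $u\in\SI^{<n}$ and $w\in\HH^*$, let $f_u(w)$ be the minimum of $\cost_w(q_0,q)$ over the states $q$ that $\mu(u)$ links to an accepting state. The function $f_u$ is computed by a distance automaton. Let $\varphi(m)$ be the largest finite value of $f_u(w)$ with $n|w|+|u|=m$. By Lemma~\ref{lem:weights}, it is defined exactly when $\tau_m>0$.

\begin{lem}\label{lem:length}
If $\tau_m>0$ then $\varphi(m)-\delta m\le\log\tau_m\le\varphi(m)+\delta m+\sigma n$. Whether $\varphi(m)$ is defined, and its value, can be computed in space polynomial in $|\A|$, $1/\delta$ and $\log(m+1)$.
\end{lem}
\begin{proof}
Let $m=nj+i$ with $0\le i<n$. By Lemma~\ref{lem:weights}(1), the set $C(j,\varphi(m))\,\SO^i$ serves all inputs of length $m$ in $\Dom(R)$. This gives the upper bound.

Next take $u,w$ with $f_u(w)=\varphi(m)$. Then $X(w)u\subseteq\Dom(R)$, and every accepting run on such an input begins by following a path of weight at least $\varphi(m)$. By Lemma~\ref{lem:weights}(2), one output serves a fraction of at most $2^{\delta m-\varphi(m)}$ of these inputs. This gives the lower bound.

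To test whether $\varphi(m)\ge t$, guess $u$ and then guess $w$ letter by letter, keeping the least weight of a path to each state. Savitch's theorem removes the guessing.
\end{proof}

\subsection{Pumping}

We now show that almost all of a long word over $\HH$ can be pumped, in such a way that cheap paths over the pumped word give cheap paths over the original. Define
\[
\eta=\frac{\delta}{4\sigma},\qquad r=\frac{2(2^{|Q|^2}+2)}{\eta},\qquad d=\frac{8|Q|^2}{\eta},\qquad L=r^d .
\]
The integer $L$ has polynomially many bits in $|\A|$ and $1/\delta$.

\begin{lem}\label{lem:pump}
Every $w\in\HH^L$ has a factorization $w=u_0v_1u_1\cdots v_su_s$, with $s\ge1$ and all $v_i$ nonempty, and words $z_1,\dots,z_s\in\HH^*$ of total length at most $\eta L$, such that the following holds for all $N\ge1$. Put $w_i=v_i(z_iv_i)^{N-1}$.
\begin{enumerate}
\item $\mu(w_i)=\mu(v_i)$ for every $i$.
\item Let $\pi$ be a path over $u_0w_1u_1\cdots w_su_s$ from $p$ to $q$, and let $\pi_i$ be its part over $w_i$. Then
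\[
\cost_w(p,q)\le\frac1N\sum_{i=1}^s\wt(\pi_i)+\eta WL .
\]
\end{enumerate}
\end{lem}
\begin{proof}
We work in the monoid $M=\mu(\HH^*)$, which has at most $2^{|Q|^2}$ elements.

\textbf{A potential.}
For $a\in M$, consider chains of idempotents $e_1<_\J e_2<_\J\cdots$. Let $\iota_1(a)$ be the greatest length of a chain with $a\le_\J e_1$. Let $\iota_2(a)$ be the greatest length of a chain with $a<_\J e_1$, or $0$ if there is none. Put $\iota=\iota_1+\iota_2$. By Claim~\ref{clm:chain} we have $0\le\iota\le4|Q|^2$. If $a\le_\J b$ then $\iota_1(a)\ge\iota_1(b)$ and $\iota_2(a)\ge\iota_2(b)$. Moreover,
\begin{equation}\label{eq:drop}
a\le_\J e\le_\J b,\quad e\text{ idempotent},\quad a\not\sim_\J b\qquad\Longrightarrow\qquad\iota(a)>\iota(b).
\end{equation}
Indeed, $a<_\J e$ or $e<_\J b$. Putting $e$ in front of a chain for $b$ shows that $\iota_2(a)>\iota_2(b)$ in the first case and $\iota_1(a)>\iota_1(b)$ in the second.

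\textbf{Choosing a scale.}
Cut $w$ into $r$ equal parts, cut each part into $r$ equal parts, and so on. This gives a tree of depth $d$. We apply $\le_\J$ and $\iota$ to its nodes through $\mu$. A parent is $\le_\J$ each of its children, so the average of $\iota$ over a level does not increase with depth. Choose two consecutive levels between which it drops by at most $4|Q|^2/d=\eta/2$. From now on, parents and children are the nodes of these two levels. At most a fraction $\eta/2$ of the children have a smaller potential than their parent.

Consider a parent whose children have images $b_1,\dots,b_r$ under $\mu$. The right ideals $b_1\cdots b_iM$ decrease with $i$, so they change at no more than $|M|$ indices. Let $i$ be any other index, and put $a=b_1\cdots b_{i-1}$. Then $ab_ig=a$ for some $g\in M$. The idempotent power $e$ of $b_ig$ satisfies $ae=a$, and so
\[
b_1\cdots b_r\le_\J a\le_\J e\le_\J b_i .
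\]
Call a child \emph{good} if it is $\J$-equivalent to its parent. By~\eqref{eq:drop}, all but a fraction $\eta/2+|M|/r$ of the children are good.

In each parent with at least two good children, take the factor $v=v^-v^0v^+$ in which $v^-$ is the first good child and $v^+$ is the last. These factors are $v_1,\dots,v_s$, and we call $v^0$ the \emph{middle} of $v$. All but at most two good children of each parent lie in a middle. So the fraction of positions of $w$ outside the middles is at most $\eta/2+(|M|+2)/r\le\eta$. In particular $s\ge1$.

\textbf{The connecting words.}
Fix one such $v$, and write $a=\mu(v^-)$, $b=\mu(v^0)$, $a'=\mu(v^+)$ and $g=aba'$. The word $v$ is a factor of its parent and contains the good children $v^-$ and $v^+$, so $a\sim_\J g\sim_\J a'$. By~\eqref{eq:stab} there are $\alpha,\alpha'\in M$ with $a=g\alpha$ and $a'=\alpha'g$. Put $\zeta=\alpha b\alpha'$. Then $g\zeta g=aba'=g$, and therefore
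\begin{equation}\label{eq:absorb}
g\zeta a=a,\qquad a'\zeta g=a'.
\end{equation}
Let $z$ be a shortest word with $\mu(z)=\zeta$, so that $|z|<|M|$. There are at most $L/r$ parents, so these words have total length at most $|M|L/r\le\eta L$. The identity $g\zeta g=g$ gives (1).

\textbf{Shortening a path.}
Let $\pi_i$ lead from $p'$ to $q'$ over $v(zv)^{N-1}$. Among the $N$ displayed copies of $v$ choose one, say the $j$th, on whose middle $\pi_i$ has weight at most $\wt(\pi_i)/N$. Let this piece of $\pi_i$ lead from $p''$ to $q''$. By~\eqref{eq:absorb},
\[
(p',p'')\in(g\zeta)^{j-1}a=\mu(v^-),\qquad(q'',q')\in a'(\zeta g)^{N-j}=\mu(v^+).
\]
So the piece extends to a path from $p'$ to $q'$ over a single copy of $v$. Do this for every $i$, and keep $\pi$ on the words $u_i$. The result is a path over $w$ from $p$ to $q$. At most $\eta L$ of its steps lie outside the middles, and each has weight at most $W$. This proves (2).
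\end{proof}

\subsection{Testing a language of outputs}

The two constructions combine into the main lemma. Its point is that $n$ and $L$ were chosen before the language $F$. Only the test input depends on $F$, and our algorithms never construct it.

\begin{lem}\label{lem:main}
Let $F\subseteq\SO^*$ be factorial and let $w\in\HH^L$. There are arbitrarily long inputs $x$ with $\mu(x)=\mu(w)$ such that, for all states $p,q$ and all $y\in F$,
\[
p\run{x/y}q\qquad\Longrightarrow\qquad\cost_w(p,q)\le(h(F)+3\delta)\,nL .
\]
\end{lem}
\begin{proof}
Write $h=h(F)$, so that $h\le\sigma$. Apply Lemma~\ref{lem:pump} with a large $N$. Fix $i$ and let $j=|w_i|\ge N$. Call an input in $X(w_i)$ \emph{bad} if some run on it has its output in $F$ and follows a path over $w_i$ of weight at least $(h+2\delta)nj$. By Lemma~\ref{lem:weights}(2), the fraction of bad inputs is at most
\[
|Q|\cdot|F_{nj}|\cdot2^{-(h+\delta)nj}.
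\]
This tends to $0$ as $N$ grows. So for all large $N$ we can choose, for every $i$, an input $x_i\in X(w_i)$ that is not bad. Choose any $x'_i\in X(u_i)$, and let $x=x'_0x_1x'_1\cdots x_sx'_s$. Then $\mu(x)=\mu(w)$ and $|x|\ge N$.

A run $p\run{x/y}q$ follows a path $\pi$ over $u_0w_1u_1\cdots w_su_s$. If $y\in F$, then the output along each $x_i$ is in $F$, so $\wt(\pi_i)\le(h+2\delta)n|w_i|$. Also $\sum_i|w_i|\le N(1+\eta)L$. Lemma~\ref{lem:pump}(2) now gives
\[
\cost_w(p,q)\le(h+2\delta)(1+\eta)nL+\eta\sigma nL\le(h+2\delta+4\eta\sigma)nL=(h+3\delta)nL,
\]
where we used $h+2\delta\le3\sigma$.
\end{proof}

\section{Decomposition with slack}

We keep the notation of Section~\ref{sec:tools}. Put $\ell=nL$, and for $w\in\HH^L$ and an integer $t\ge0$ let
\[
G_t(w)=\{(p,q)\mid\cost_w(p,q)\le t\}.
\]
Note that $G_t(w)=\mu(w)$ when $t\ge WL$.

\subsection{Automatic relations}

\begin{thm}\label{thm:rate}
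Given $\A$ and $\delta$, one can compute in space polynomial in $|\A|$ and $1/\delta$ a rational $\beta$ with
\[
\raut(R)\le\beta\le\raut(R)+4\delta .
\]
Moreover, there is a set $C\subseteq\SO^\ell$ with $|C|\le2^{\beta\ell}$ such that $C^*\SO^{<\ell}$ serves $R$.
\end{thm}
\begin{proof}
Call an integer $t\ge0$ \emph{sufficient} if, for all $j\ge0$, all $w_1,\dots,w_j\in\HH^L$ and all $u\in\SI^{<\ell}$,
\[
\mu(w_1)\cdots\mu(w_j)\,\mu(u)\text{ is accepting}\quad\Longrightarrow\quad G_t(w_1)\cdots G_t(w_j)\,\mu(u)\text{ is accepting}.
\]
Let $t^*\le WL$ be the least sufficient integer. Put $\beta=t^*/\ell+\delta$ and $C=C(L,t^*)$. By Lemma~\ref{lem:weights}(1), $|C|\le2^{\beta\ell}$.

\textbf{The code serves $R$.}
Write $x\in\Dom(R)$ as $x_1\cdots x_ju$ with $|x_i|=\ell$ and $|u|<\ell$. Apply sufficiency to $\hat x_1,\dots,\hat x_j$ and $u$. We get states $q_0,q_1,\dots,q_j$ with $\cost_{\hat x_i}(q_{i-1},q_i)\le t^*$, such that $\mu(u)$ links $q_j$ to an accepting state. By Lemma~\ref{lem:weights}(1), the step from $q_{i-1}$ to $q_i$ can be made on $x_i$ with an output in $C$. So the regular language $C^*\SO^{<\ell}$ serves $R$, and $\raut(R)\le\beta$.

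\textbf{No regular language does much better.}
Let $D$ be regular and serve $R$. Put $t=\lfloor(h(D)+3\delta)\ell\rfloor$. We show that $t$ is sufficient. Suppose that $\mu(w_1)\cdots\mu(w_j)\mu(u)$ is accepting. For each $w_i$ take an input $x_i$ from Lemma~\ref{lem:main} with $F=\Fact(D)$. By Claim~\ref{clm:fact}, $h(F)=h(D)$. The input $x_1\cdots x_ju$ lies in $\Dom(R)$, so it has an accepting run with output in $D$. The output along $x_i$ lies in $F$, so the run crosses $x_i$ along a pair in $G_t(w_i)$. Thus $t$ is sufficient, and $\beta\le h(D)+4\delta$. Now take the infimum over $D$.

\textbf{The algorithm.}
To show that $t$ is not sufficient, guess $w_1,w_2,\dots$ and then $u$, one letter at a time. Check each guessed cost matrix for membership in $\HH$. Store the position in the current $w_i$ and the matrix of costs over its current prefix, whose finite entries are at most $WL$. Also store the two sets of states reached from $q_0$ by the two products in the definition of sufficiency, and a counter for $|u|$. All of this takes polynomial space, because $\log L$ is polynomial. By Savitch's theorem, sufficiency is decidable in polynomial space, and we find $t^*$ by trying $t=0,1,\dots$ in turn.
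\end{proof}

To obtain a decomposition we must fit the code into messages of exactly the right length. Any spare bandwidth makes this possible for all but finitely many lengths.

\begin{lem}\label{lem:encode}
Let $\beta$ be as in Theorem~\ref{thm:rate}, and let $j\ge1$ be an integer with $j(\log k-\beta)\ge\sigma$. Then $R$ is solvable with $k$ letters if and only if $\tau_m\le k^m$ for all $m<j\ell$. In that case a solution can be constructed.
\end{lem}
\begin{proof}
Necessity is Claim~\ref{clm:serve}(2). For sufficiency we define a serving language and an automatic injection $E$ on it, and apply Claim~\ref{clm:serve}(1).

For each $m<j\ell$ take a smallest serving set for that length, with any injection into $\SB^m$. For the remaining lengths use $C^*\SO^{<\ell}$. Such a word is uniquely a product of words of $C$ followed by a tail in $C^j\SO^i$, where $i<\ell$. Encode each of the former by a fixed injection $C\to\SB^\ell$. For each $i$ there are at most $2^{\beta\ell j+\sigma\ell}\le k^{j\ell}$ tails, so we can encode the tail by a fixed injection into $\SB^{j\ell+i}$.

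The map $E$ is length-preserving and injective. Its graph is built from finite relations by union, concatenation and star, so it is automatic. A suitable $C$ can be found by exhaustive search, since it is decidable whether a regular language serves $R$.
\end{proof}

\begin{thm}\label{thm:off}
There is an algorithm that decides PDP for automatic relations on every instance with $\log k\ne\raut(R)$, and constructs a solution when one exists.
\end{thm}
\begin{proof}
Compute $\beta$ for $\delta=1,\frac12,\frac13,\dots$ until $\beta-4\delta>\log k$ or $\beta<\log k$. By Theorem~\ref{thm:rate}, one of these eventually happens. In the first case there is no solution, by Claim~\ref{clm:serve}(3). In the second case Lemma~\ref{lem:encode} leaves finitely many lengths to check.
\end{proof}

If one extra letter is allowed, we get an algorithm that halts on all instances, and we can determine the complexity.

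\begin{thm}\label{thm:gap}
There is an algorithm that, given $\A$ and $k\ge1$, halts with a true statement of one of two forms: ``$R$ is not solvable with $k$ letters'' or ``$R$ is solvable with $k+1$ letters''. For fixed $k$ it uses polynomial space.

For each fixed $k\ge2$, distinguishing the instances solvable with $k$ letters from those not solvable with $k+1$ letters is PSPACE-complete. Distinguishing $\raut(R)=0$ from $\raut(R)=2$ is PSPACE-hard.
\end{thm}
\begin{proof}
\textbf{The algorithm.}
Choose $\delta$ and a rational $\theta$, depending only on $k$, with
\[
\log k+4\delta\le\theta\le\log(k+1)-4\delta .
\]
Compute $\beta$. If $\beta>\theta$ then $\raut(R)>\log k$, and we give the first answer. Otherwise Lemma~\ref{lem:encode} applies to $k+1$ letters with $j=\sigma/\delta$. It is then enough to certify, for each $m<j\ell$, that $\tau_m>k^m$ or that $\tau_m\le(k+1)^m$. One certificate of the first kind justifies the first answer. If all are of the second kind, they justify the second answer. The lengths $m$ have polynomially many bits, and we may skip those with $\tau_m=0$. There are three cases.

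Suppose that $m\ge\sigma n/\delta$. Then $|\log\tau_m-\varphi(m)|\le2\delta m$ by Lemma~\ref{lem:length}. If $\varphi(m)>\theta m$ then $\tau_m>k^m$, and otherwise $\tau_m\le(k+1)^m$.

Suppose that $m<\sigma n/\delta$ and $(1+1/k)^m\ge2\Lambda_m$. Apply Lemma~\ref{lem:test} to $V=\Dom(R)\cap\SI^m$, with a single index of budget $c=\lfloor m\log(k+1)\rfloor$, where each output covers the inputs that it serves. If the test rejects then the system is easy, so $\tau_m<2^c\le(k+1)^m$. If it accepts then there is a $\Lambda_m$-spread set, so
\[
\tau_m\ge2^c/\Lambda_m>(k+1)^m/(2\Lambda_m)\ge k^m .
\]

In the remaining case $m<\sigma n/\delta$ and $(1+1/k)^m<2\Lambda_m$. We decide whether $\tau_m\le k^m$ by trying all sets of at most $k^m$ outputs. For fixed $k$, the number $k^m$ is a fixed power of $(1+1/k)^m$, and hence is polynomial in $|\A|$. So this case also takes polynomial space.

\textbf{Hardness.}
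It is PSPACE-complete to decide whether deterministic automata $\A_1,\dots,\A_s$ over $\{0,1\}$ accept a common word~\cite{Kozen}. Let $\SO=\{0,\dots,k+1\}$ and $\SI=\SO\cup\{\#\}$. The domain of $R$ consists of the words $\#^su\#x$ with $u\in\{0,1\}^*$ and $x\in\SO^*$. On such an input the output $0^{s+|u|+1}x$ is always allowed. The output $0^{i-1}10\cdots0$ of the appropriate length is allowed when $\A_i$ rejects $u$. No other output is allowed. The first $s$ output letters determine which condition to check, so $R$ has a deterministic automaton of polynomial size.

If no word is accepted by all the $\A_i$, then $0^*10^*$ serves $R$. Hence $\raut(R)=0$ and $R$ is solvable with two letters. If $u$ is accepted by all of them, then the inputs $\#^su\#x$ require pairwise different outputs. Hence $\raut(R)=\log(k+2)$ and $R$ is not solvable with $k+1$ letters. The case $k=2$ gives the last statement.
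\end{proof}

The space bound concerns the answer only. The automata of a solution may be much larger.

\begin{cor}\label{cor:one}
Given an automatic relation, one can construct an automatic partial decomposition that uses at most one more intermediate letter than the least possible number.
\end{cor}
\begin{proof}
Run the algorithm for $k=1,2,\dots$ until it first gives the second answer. This happens by $k=|\SO|$ at the latest. No alphabet with fewer than $k$ letters suffices, and Lemma~\ref{lem:encode} constructs a solution with $k+1$ letters.
\end{proof}

\subsection{Strategic PDP with delay}\label{sec:str}

An automatic sub-task may inspect the whole input before it commits to a message. A reactive system cannot. Let $R\subseteq\SI^\omega\times\SO^\omega$ be given by a complete deterministic parity automaton $\mathcal P$, which accepts when the largest priority seen infinitely often is even. By a \emph{transducer} we mean a deterministic finite-state machine that emits one letter for each letter it reads.

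A transducer $T$ \emph{implements $R$ with delay $\Delta$} if, for every $x\in\SI^\omega$, deleting the first $\Delta$ letters of $T(x)$ leaves a word $y$ with $(x,y)\in R$. The finite prefixes of these words $y$ form a regular language, whose entropy we call the entropy of the implementation. Let $\rstr(R)$ be the infimum of these entropies over all implementations and all delays, or $\infty$ if there is no implementation.

\begin{prob}[Strategic PDP with delay]
Given $\mathcal P$ and an alphabet $\SB$ of size $k$, decide whether there are transducers $T_1$ from $\SI$ to $\SB$ and $T_2$ from $\SB$ to $\SO$ whose composition implements $R$ with some delay.
\end{prob}

\begin{thm}\label{thm:str}
In time $2^{\mathrm{poly}(|\mathcal P|,1/\delta)}$ one can decide whether $\rstr(R)$ is finite and, if it is, compute $\beta$ with $\rstr(R)\le\beta\le\rstr(R)+4\delta$. Strategic PDP with delay has a solution if $\log k>\rstr(R)$, and has none if $\log k<\rstr(R)$. Hence one algorithm decides all instances with $\log k\ne\rstr(R)$.
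\end{thm}
\begin{proof}
Let $\A$ be $\mathcal P$ extended with a register that holds the largest priority entered so far. Thus $(p,0)\run{x/y}(p',e)$ means that $\mathcal P$ moves from $p$ to $p'$ and that $e$ is the largest priority it enters on the way. Apply Section~\ref{sec:tools} to $\A$.

For an integer $t\ge0$ consider the following game, in which $p_0$ is the initial state of $\mathcal P$. The environment chooses relations from $\{G_t(w)\mid w\in\HH^L\}$, starting with a relation $g_1$. In round $j\ge1$ it chooses $g_{j+1}$, and the system answers with a pair $(p_j,e_j)$ such that $((p_{j-1},0),(p_j,e_j))\in g_j$. The system wins if it can always answer and $\limsup_je_j$ is even.

Whether a relation is available to the environment can be decided in polynomial space, by guessing $w$. So this is a parity game of exponential size with polynomially many priorities. It can be built and solved in exponential time, and the winner has a finite-state strategy~\cite{GTW}. Let $t^*\le WL$ be the least $t$ for which the system wins, if there is one, and put $\beta=t^*/\ell+\delta$.

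Suppose that $t^*$ exists. Cut the input stream into words $x_1,x_2,\dots$ of length $\ell$, and play $g_j=G_{t^*}(\hat x_j)$ against a winning strategy. After reading $x_{j+1}$ we know $(p_j,e_j)$. Lemma~\ref{lem:weights}(1) gives $y_j\in C(L,t^*)$ with $(p_{j-1},0)\run{x_j/y_j}(p_j,e_j)$. Emitting $y_j$ while reading $x_{j+2}$ implements $R$ with delay $2\ell$ and entropy at most $\beta$. If $\beta\le\log k$, then $T_1$ can instead send a name of $y_j$ in $\SB^\ell$, and $T_2$ can emit $y_j$ during the next $\ell$ steps. This is a solution with delay $3\ell$.

Conversely, let $T$ implement $R$ with delay $\Delta$ and entropy $h$. Let $F$ be the set of finite factors of its delayed outputs, so that $h(F)=h$ by Claim~\ref{clm:fact}. We show that the system wins for $t=\lfloor(h+3\delta)\ell\rfloor$. When the environment plays $g_j=G_t(w_j)$, the system feeds $T$ an input $x_j$ of length greater than $\Delta$, obtained for $w_j$ from Lemma~\ref{lem:main}. Once $T$ has read $x_{j+1}$, it has produced the output $y_j\in F$ that belongs to $x_j$. The system answers with the pair determined by $(p_{j-1},0)\run{x_j/y_j}(p_j,e_j)$. The move is legal by Lemma~\ref{lem:main}, and the play is winning because $T$ implements $R$. The game does not change for $t\ge WL$, so $t^*$ exists and $\beta\le h+4\delta$.

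This proves the first statement. Taking $\delta$ small gives a solution whenever $\log k>\rstr(R)$. Finally, a solution with delay $\Delta$ has at most $k^{m+\Delta}$ output prefixes of length $m$, so its existence implies $\rstr(R)\le\log k$.
\end{proof}

The exponential bound is matched by a known lower bound. Deciding whether $\rstr(R)$ is finite is the problem of solving delay games, which is EXPTIME-hard~\cite{KZ}.

\subsection{Arbitrary sub-tasks}\label{sec:arb}

We return to finite words and drop the requirement that $R_1$ and $R_2$ be automatic. By Claim~\ref{clm:serve}(2), the question becomes whether $\tau_m\le k^m$ for all $m$. When $R$ is the equality relation on a regular language and $k=2$, this is the problem that Fried et al.\ relate to Positivity.

\begin{thm}\label{thm:arb}
Given $\A$ and $\delta$, one can compute a rational $\beta$ and an integer $m_0$ such that
\[
\rarb(R)\le\beta\le\rarb(R)+6\delta\qquad\text{and}\qquad\tau_m\le2^{\beta m}\text{ for all }m\ge m_0 .
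\]
Hence one algorithm decides PDP with arbitrary sub-tasks on all instances with $\log k\ne\rarb(R)$.
\end{thm}
\begin{proof}
Let $\gamma$ be the supremum of $f_u(w)/(n|w|)$ over all $u\in\SI^{<n}$ and all $w\in\HH^*$ with $|w|\ge L/\eta$ and $f_u(w)<\infty$. Let $\gamma=0$ if there are no such pairs. Then $0\le\gamma\le\sigma$.

We first show that $\rarb(R)\ge\gamma-2\delta$. Take such a pair $u,w$, and put $j=|w|$ and $a=f_u(w)/(nj)$. Cut $w$ into words of length $L$ and a remainder of length less than $L\le\eta j$. Pump each word of length $L$ as in Lemma~\ref{lem:pump}, with the same $N$. The result $w'$ has $\mu(w')=\mu(w)$ and $N\le|w'|\le N(1+\eta)j$. Applying Lemma~\ref{lem:pump}(2) to the parts of an optimal path over $w'$ gives
\[
f_u(w)\le f_u(w')/N+2\eta Wj .
\]
Therefore
\[
\frac{f_u(w')}{n|w'|}\ge\frac{\max(0,\,a-2\eta\sigma)}{1+\eta}\ge a-3\eta\sigma\ge a-\delta .
\]
Letting $N$ grow and using Lemma~\ref{lem:length}, we get $\rarb(R)\ge a-2\delta$, as required.

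Next we approximate $\gamma$. For a rational $\theta>0$, let $g_u(w)=\theta n|w|$ if $|w|\ge L/\eta$ and $f_u(w)<\infty$, and let $g_u(w)=\infty$ otherwise. After multiplying both functions by a common denominator, $f_u$ and $g_u$ are computed by distance automata. Compare them by Theorem~\ref{thm:CD}, for each $u$. If all answers are yes then $\gamma\le\theta$. If some answer is no then $\gamma>(1-\eta)\theta$. Let $\theta$ be the first of $\delta,2\delta,\dots$ for which all answers are yes. Then
\[
\gamma\le\theta\le\frac{\gamma}{1-\eta}+\delta\le\gamma+2\delta .
\]

Put $\beta=\theta+2\delta$ and $m_0=nL/\eta$. Let $m\ge m_0$ and $\tau_m>0$. Then $\varphi(m)\le\gamma m$ and $\sigma n\le\delta m$, so Lemma~\ref{lem:length} gives $\tau_m\le2^{\beta m}$. Thus $\rarb(R)\le\beta\le\gamma+4\delta\le\rarb(R)+6\delta$.

To decide an instance, decrease $\delta$ until $\beta-6\delta>\log k$ or $\beta<\log k$. In the first case there is no solution. In the second case it remains to check the lengths below $m_0$.
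\end{proof}

As a special case, let $R$ link each vertex of a length-preserving automatic graph to itself and to its neighbors. Then $\tau_m$ is the domination number of the graph on the words of length $m$. So the exponential growth rate of these domination numbers is computable from the automaton.

\section{Discussion}

The bandwidth needed to implement a finite-state specification in two stages can be computed to any precision, and decompositions that nearly attain it can be constructed without a hint. For a fixed alphabet size, one spare letter is enough to bring the problem into PSPACE.

These results neither prove nor refute the undecidability conjecture of~\cite{FLOV}, but they show where any undecidability of PDP must lie. Solvable instances can be recognized by enumerating pairs of automata. If this search is run alongside the algorithm of Theorem~\ref{thm:off}, the only instances left undecided are the unsolvable ones with $\log k=\raut(R)$. In the same way, Theorem~\ref{thm:arb} confines the Positivity obstacle to instances with $\log k=\rarb(R)$.

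When $R$ is a function, partial and total decomposition coincide, so our results on finite words apply to TDP as well. For general relations they do not. Our arguments repeatedly replace one correct output by another, and a total decomposition has to retain them all.

Two further questions concern the rates themselves. We do not know whether it is decidable that $\raut(R)=0$. We also do not know whether the dependence on $1/\delta$ in Theorem~\ref{thm:rate} can be made polylogarithmic.

\begin{thebibliography}{99}

\bibitem{ACH} R.~Adler, D.~Coppersmith and M.~Hassner. Algorithms for sliding block codes. \emph{IEEE Trans.\ Inform.\ Theory} 29(1), 1983.

\bibitem{BFM} P.~Barcel\'o, D.~Figueira and R.~Morvan. Separating automatic relations. In \emph{MFCS}, 2023. arXiv:2305.08727.

\bibitem{BRS} B.~Berger, J.~Rompel and P.~Shor. Efficient NC algorithms for set cover with applications to learning and geometry. \emph{J.\ Comput.\ System Sci.} 49(3), 1994.

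\bibitem{CDRR} K.~Chatterjee, L.~Doyen, M.~Randour and J.-F.~Raskin. Looking at mean-payoff and total-payoff through windows. \emph{Inform.\ and Comput.} 242, 2015.

\bibitem{CD} T.~Colcombet and L.~Daviaud. Approximate comparison of distance automata. In \emph{STACS}, 2013.

\bibitem{CM} A.~Cuvelier and R.~Morvan. A dichotomy theorem for homomorphism problems on automatic structures. arXiv:2602.18238, 2026.

\bibitem{DOSSW} A.~Delb, {\L}.~Orlikowski, H.~Sinclair-Banks, D.~A.~Spenner and K.~W\k{e}grzycki. DFA primality is EXPSPACE-complete. arXiv:2612.06284, 2026.

\bibitem{EP} D.~Elkouss and D.~P\'erez-Garc\'ia. Memory effects can make the transmission capability of a communication channel uncomputable. \emph{Nature Communications} 9, 2018.

\bibitem{FLOV} D.~Fried, A.~Legay, J.~Ouaknine and M.~Y.~Vardi. Sequential relational decomposition. \emph{Log.\ Methods Comput.\ Sci.} 18(1:37), 2022. Extended abstract in \emph{LICS}, 2018.

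\bibitem{GMT} H.~Gimbert, C.~Mascle and P.~Totzke. Optimal sequential flows. Preprint, 2025.

\bibitem{GTW} E.~Gr\"adel, W.~Thomas and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.

\bibitem{GJ} P.~Guillon and E.~Jeandel. Infinite communication complexity. arXiv:1501.05814, 2015.

\bibitem{HKT} M.~Holtmann, {\L}.~Kaiser and W.~Thomas. Degrees of lookahead in regular infinite games. \emph{Log.\ Methods Comput.\ Sci.} 8(3), 2012.

\bibitem{Jecker} I.~Jecker. A Ramsey theorem for finite monoids. In \emph{STACS}, 2021.

\bibitem{KZ} F.~Klein and M.~Zimmermann. How much lookahead is needed to win infinite games? \emph{Log.\ Methods Comput.\ Sci.} 12(3), 2016.

\bibitem{Kozen} D.~Kozen. Lower bounds for natural proof systems. In \emph{FOCS}, 1977.

\bibitem{Krob} D.~Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. \emph{Internat.\ J.\ Algebra Comput.} 4(3), 1994.

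\bibitem{KM} O.~Kupferman and J.~Mosheiff. Prime languages. \emph{Inform.\ and Comput.} 240, 2015.

\bibitem{KL} D.~Kuske and M.~Lohrey. Some natural decision problems in automatic graphs. \emph{J.\ Symbolic Logic} 75(2), 2010.

\bibitem{Lov} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.} 13, 1975.

\bibitem{LN} M.~Luby and N.~Nisan. A parallel approximation algorithm for positive linear programming. In \emph{STOC}, 1993.

\bibitem{MP} R.~J.~McEliece and E.~C.~Posner. Hide and seek, data storage, and entropy. \emph{Ann.\ Math.\ Statist.} 42(5), 1971.

\bibitem{Pin} J.-\'E.~Pin. \emph{Varieties of Formal Languages}. Plenum, 1986.

\bibitem{Simon} I.~Simon. Factorization forests of finite height. \emph{Theoret.\ Comput.\ Sci.} 72(1), 1990.

\end{thebibliography}

\end{document}
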